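\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vr}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\msm}{\mathscr{M}}
\newcommand{\msn}{\mathscr{N}}
\newcommand{\mss}{\mathscr{S}}
\newcommand{\mst}{\mathscr{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\dist}{dist}
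\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\curl}{curl}

\title{Semi-classical states for the Lorentz invariant\\ nonlinear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study, for small $\hbar$, the Dirac equation in $\R^3$ with Lorentz invariant self-coupling in an external electromagnetic field,
\[
\alpha\cdot(-i\hbar\nabla-A(x))w+a\beta w+V(x)w=g(\bar ww)\beta w .
\]
The function $g$ is analytic and increasing, with no restriction on its growth. This includes the cubic Soler model, which is supercritical for the energy space. No symmetry of $V$ or $A$ is assumed. We construct solutions concentrating at any finite family of topologically stable critical sets of $V$. The critical values may lie anywhere in the range where nodeless solitary waves exist, outside a discrete set that depends only on $a$ and $g$. At a nondegenerate critical point where the magnetic field is nonzero there are, up to a phase, exactly two single-spike states with a given nondegenerate profile. Their spins become parallel and antiparallel to the field. The main step is a nondegeneracy theorem for the limit equation, in the full space of spinors, on that whole range of frequencies outside the discrete set.
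\end{abstract}

\section{Introduction and main results}

In units where the speed of light is one, a self-interacting Dirac field in an external electromagnetic field obeys
\begin{equation}\label{nd}
i\hbar\pa_t\Psi=\alpha\cdot(-i\hbar\nabla-A(x))\Psi+a\beta\Psi+V_0(x)\Psi-g(\bar\Psi\Psi)\beta\Psi
\end{equation}
for $(t,x)\in\R\times\R^3$. Here $\Psi(t,x)\in\C^4$, $a>0$ is the mass, $V_0$ and $A$ are the electric and magnetic potentials, and $\bar\Psi=\Psi^*\beta$ is the Dirac adjoint. The matrices are
\[
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\alpha_l=\begin{pmatrix}0&\sigma_l\\ \sigma_l&0\end{pmatrix},\quad l=1,2,3,
\]
with
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The self-coupling depends only on the Lorentz scalar $\bar\Psi\Psi$. The choice $g(s)=s$ gives the model of Ivanenko \cite{Iv} and Soler \cite{So}; see also \cite{FLR}. A standing wave $\Psi=e^{-iEt/\hbar}w(x)$ solves \eqref{nd} exactly when
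\begin{equation}\label{D}
\alpha\cdot(-i\vr\nabla-A(x))w+a\beta w+V(x)w=g(\bar ww)\beta w ,
\end{equation}
where $\vr=\hbar$ and $V=V_0-E$. Solutions for small $\vr$ are called semi-classical states.

The theory of such states has been developed for a different coupling, of the form $f(|w|)w$. Ding \cite{Di} proved that least energy solutions concentrate at a global extremum of a potential; see also \cite{DL,DR}. Ding and Xu \cite{DX} obtained concentration in any bounded domain $\Lambda$ with
\begin{equation}\label{well}
\min_\Lambda V<\min_{\pa\Lambda}V .
\end{equation}
Later, Wang and Zhang \cite{WZ} found arbitrarily many solutions in such a well, and Bartsch and Xu \cite{BX} treated local maxima and saddle points; see also \cite{CG}. These works use minimax methods in $H^{1/2}$. They need a convex nonlinear energy density that grows at most like $|w|^3$.

The coupling $f(|w|)w$ is not Lorentz invariant, and one would like to know whether the same picture holds for the relativistic equation \eqref{D}. For the Soler model both requirements fail. The density $\frac14(\bar ww)^2$ vanishes on a cone and is not convex, and its growth is supercritical, so that the energy is not defined on $H^{1/2}$. We show that concentration nevertheless occurs, for all admissible frequencies outside a discrete set.

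On the external fields we assume
\begin{itemize}
\item[$(V_1)$] {\it $V$ and $A$ are smooth and bounded together with all their derivatives, and $\sup|V|<a$.}
\end{itemize}
On the self-coupling we assume
\begin{itemize}
\item[$(g_1)$] {\it $g\in C^\infty(\R,\R)$ is real analytic in a neighborhood of $[0,\infty)$;}
\item[$(g_2)$] {\it $g(0)=0$ and $g'(s)>0$ for all $s\ge0$.}
\end{itemize}
Set
\[
b=\lim_{s\to\infty}g(s)\in(0,\infty],\qquad \lm_*=\min\{a,b\},\qquad I=(-a,\lm_*-a).
\]
Thus $I=(-a,0)$ for the Soler model. The limit equation at the level $\mu$ is
\begin{equation}\label{limit}
-i\alpha\cdot\nabla U+a\beta U+\mu U=g(\bar UU)\beta U .
\end{equation}
By a {\it wave} $U$ at the level $\mu$ we mean a family of $H^2$ solutions of the form
\begin{equation}\label{ansatz}
U_\eta(x)=\begin{pmatrix}v(r)\,\eta\\ i\,u(r)\,(\sigma\cdot\hat x)\,\eta\end{pmatrix},
\qquad r=|x|,\quad \hat x=\frac xr,\quad \eta\in S^3\subset\C^2,
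\end{equation}
with $u,v>0$ on $(0,\infty)$. There are no waves at levels in $(-a,a)\setminus I$ (Remark \ref{range}). The {\it spin} of $U_\eta$ is $\bn(\eta)=\eta^*\sigma\eta\in S^2$. The kernel in $H^2(\R^3,\C^4)$ of the real linearization of \eqref{limit} at $U_\eta$ contains the six independent functions
\begin{equation}\label{six}
\pa_lU_\eta,\qquad U_{i\sigma_l\eta},\qquad l=1,2,3 .
\end{equation}
The wave is {\it nondegenerate} if they span this kernel. To move a profile to a point $y$ we use
\[
(T_y\psi)(x)=e^{iA(y)\cdot(x-y/\vr)}\,\psi(x-y/\vr).
\]

Let $K$ be a compact set on which $V=\mu$ and $\nabla V=0$. We call $K$ a {\it stable critical set} at the level $\mu$ if every neighborhood of $K$ contains an isolating neighborhood for the flow of $-\nabla V$ whose Conley index has nonzero $\Z_2$-homology. Our first result is the following.

\begin{Thm}\label{T1}
Assume $(g_1)$ and $(g_2)$. There is a set $\cE\subset I$, depending only on $a$ and $g$, which is finite or a sequence converging to $\sup I$, with the following property. Let $(V_1)$ hold, and let $K_1,\dots,K_k$ be disjoint stable critical sets of $V$ at levels $\mu_1,\dots,\mu_k\in I\setminus\cE$. Then there are nondegenerate waves $U^j$ at the levels $\mu_j$ such that, for all small $\vr>0$,
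\begin{itemize}
\item[$(i)$] equation \eqref{D} has a solution $w_\vr\in\bigcap_{\nu\ge0}H^\nu(\R^3,\C^4)$;
\item[$(ii)$] there are points $x^j_\vr$ with $\dist(x^j_\vr,K_j)\to0$ as $\vr\to0$ and
\[
|w_\vr(x)|\le C\exp\Big(-\frac c\vr\min_j|x-x^j_\vr|\Big),
\]
where $C,c>0$ do not depend on $\vr$;
\item[$(iii)$] there are $\eta^j_\vr\in S^3$ such that, as $\vr\to0$,
\[
\Big\|w_\vr(\vr\,\cdot)-\sum_{j=1}^kT_{x^j_\vr}U^j_{\eta^j_\vr}\Big\|_{H^2}\to0 .
\]
\end{itemize}
\end{Thm}

The set of minimum points of $V$ in a well \eqref{well} is stable. Indeed, by Sard's theorem there are regular values $t>\min_\Lambda V$ arbitrarily close to the minimum, and $\{x\in\Lambda:V(x)\le t\}$ is then an attracting block. In the same way the set of maximum points is stable if $\max_\Lambda V>\max_{\pa\Lambda}V$. So is every isolated critical point with a nonzero critical group, in particular every nondegenerate one.

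At nondegenerate critical points we can describe all solutions of this shape. Write $B=\curl A$, and for a wave $U$ put
\[
\fq(U)=\frac12\int_{\R^3}(u^2+v^2)\,dx>0,\qquad \fm(U)=\frac13\int_{\R^3}|x|\,uv\,dx>0 .
\]
Equation \eqref{D} is invariant under constant phase factors. If $A=0$, it is invariant under a larger group $SU(2)$, which acts on $\eta$ in \eqref{ansatz} and is recalled in Section \ref{S2}.

\begin{Thm}\label{T2}
Assume $(V_1)$, $(g_1)$ and $(g_2)$. Let $x_1,\dots,x_k$ be distinct nondegenerate critical points of $V$, and let $U^j$ be a nondegenerate wave at the level $V(x_j)$; one exists whenever $V(x_j)\in I\setminus\cE$. Let $\mss_{\vr,\delta}$ be the set of solutions $w\in H^2$ of \eqref{D} such that
\begin{equation}\label{near}
\Big\|w(\vr\,\cdot)-\sum_{j=1}^kT_{y_j}U^j_{\eta_j}\Big\|_{H^2}<\delta
\end{equation}
for some $y_j$ with $|y_j-x_j|<\delta$ and some $\eta_j\in S^3$. Fix $\delta>0$ sufficiently small. Then the following holds for all small $\vr>0$.
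\begin{itemize}
\item[$(i)$] Suppose $B(x_j)\ne0$ for every $j$. Then $\mss_{\vr,\delta}$ splits into $2^k$ classes, labeled by $\tau\in\{\pm1\}^k$. For $w$ in the class $\tau$, the left side of \eqref{near} is $O(\vr)$ with
\[
\begin{aligned}
\bn(\eta_j)&=\tau_j\frac{B(x_j)}{|B(x_j)|}+O(\vr),\\
y_j&=x_j+\vr\tau_j\frac{\fm(U^j)}{\fq(U^j)}\,D^2V(x_j)^{-1}\nabla|B|(x_j)+O(\vr^2).
\end{aligned}
\]
Up to a constant phase factor, each class contains at least $k$ solutions, and exactly one if $k=1$.
\item[$(ii)$] Suppose $A=0$. Then $\mss_{\vr,\delta}$ contains at least $k$ orbits of $SU(2)$, and it is a single orbit if $k=1$.
\end{itemize}
\end{Thm}

Thus the spin of a spike, which is arbitrary in the limit equation, takes only two directions in a magnetic field. The two states are displaced in opposite senses by the gradient of $|B|$, as in the Stern--Gerlach experiment.

As far as we know, these are the first concentration results for the coupling $g(\bar ww)\beta w$. The hypotheses allow, for example:
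\begin{itemize}
\item[1.] $g(s)=s$, $g(s)=s+s^3$ and $g(s)=e^s-1$ in the super-linear case;
\item[2.] $g(s)=b\tanh s$ in the asymptotically linear case.
\end{itemize}
The set $\cE$ does not depend on the external fields, so it excludes only a discrete set of frequencies in \eqref{nd}. Applying Theorem \ref{T1} to $V=V_0-E$ gives the following.

\begin{Cor}
Let $g(s)=s$, and let $V_0$ and $A$ be smooth and bounded with all their derivatives. Let $K_1,\dots,K_k$ be disjoint stable critical sets of $V_0$ at levels $c_1,\dots,c_k$. Consider the interval of those $E>\max_jc_j$ for which $\sup|V_0-E|<a$. For every $E$ in this interval outside a discrete subset, and all small $\hbar$, equation \eqref{nd} has at least $2^k-1$ standing waves $e^{-iEt/\hbar}w$, one concentrating at each nonempty subfamily of the $K_j$.
\end{Cor}

With $\psi(x)=w(\vr x)$, equation \eqref{D} becomes
\begin{equation}\label{D1}
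\alpha\cdot(-i\nabla-A(\vr x))\psi+a\beta\psi+V(\vr x)\psi=g(\bar\psi\psi)\beta\psi .
\end{equation}
We reduce \eqref{D1} to a finite dimensional problem for the positions and spins. This rests on the next theorem, which also defines $\cE$.

\begin{Thm}\label{T3}
Assume $(g_1)$ and $(g_2)$. At each level $\mu\in I$ there are only finitely many waves. There is a set $\cE\subset I$, finite or a sequence converging to $\sup I$, such that for every $\mu\in I\setminus\cE$ the number of nondegenerate waves at the level $\mu$ is odd.
\end{Thm}

We do not know whether $\cE$ is empty, and we make no claim of concentration at its levels.

For the Schr\"odinger equation $-\vr^2\Delta w+V(x)w=|w|^{p-2}w$, the finite dimensional reduction goes back to Floer and Weinstein \cite{FW}. It was extended to several spikes and to degenerate critical points in \cite{Oh,ABC,Li}, and to magnetic fields in \cite{CS}. Our reduction follows their scheme. It depends on the nondegeneracy of the ground state \cite{Co,We,Kw}. The penalization method of del Pino and Felmer \cite{dPF}, adapted to Dirac operators in \cite{DX}, avoids that hypothesis. Bartsch and Xu \cite{BX} point out that the reduction method has not been available for Dirac equations.

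The existence of solutions of the form \eqref{ansatz} is classical \cite{CV,Me,ES}. Variational constructions without this ansatz require subcritical growth; see \cite{ES} and the recent work of Gontier and Van Den Bosch \cite{GV}. The difficulty is the kernel of the linearization. It splits into infinitely many angular sectors \cite{BCK}, and the Perron--Frobenius argument that orders them for Schr\"odinger operators does not apply. The results we know of are perturbative and concern the nonrelativistic limit; see \cite{Ou,Gu,BC,BC2}, and \cite{CGZ} for the Dirac--Coulomb system.

We do not examine the sectors one by one. In the nonrelativistic scaling of \cite{Ou,Gu}, we prove that the set of all waves is compact up to and including the edge $\mu=-a$, whatever the growth of $g$. At the edge there is exactly one wave, and it is nondegenerate. We then show by analyticity that the parity of the number of nondegenerate waves is the same on both sides of every level. The use of analyticity is in the spirit of Dancer \cite{Da} and Buffoni and Toland \cite{BT}. The parity argument is a form of the classical fact that an even number of half-branches meet at each point of a real analytic curve.

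Section \ref{S2} sets up the functional and the basic estimates. In Section \ref{S3} we prove Theorem \ref{T3} and carry out the reduction. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}.

\section{The variational framework}\label{S2}

All function spaces are regarded as real spaces. We write $H^\nu=H^\nu(\R^3,\C^4)$ for integers $\nu\ge0$, $|\cdot|_q$ for the $L^q$-norm, and $(\psi,h)_2=\Re\int\psi^*h$. Put
\[
H_0=-i\alpha\cdot\nabla+a\beta,\qquad
\cH_\vr=H_0-\alpha\cdot A(\vr x)+V(\vr x),\qquad
N(\psi)=g(\bar\psi\psi)\beta\psi .
\]
We work in $H^2$, which embeds into the continuous functions vanishing at infinity. For $\nu\ge2$ the map $N:H^\nu\to H^\nu$ is smooth, and each of its derivatives is bounded on bounded sets. For every $\nu\ge0$ we have Moser's inequality
\begin{equation}\label{moser}
\|N(\psi)\|_{H^\nu}\le C(\nu,|\psi|_\infty)\|\psi\|_{H^\nu}.
\end{equation}
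In particular, $H^2$ solutions of \eqref{limit} or \eqref{D1} belong to every $H^\nu$. With $G(s)=\int_0^sg$, the functional
\[
\Phi_\vr(\psi)=\frac12(\cH_\vr\psi,\psi)_2-\frac12\int_{\R^3}G(\bar\psi\psi)
\]
is smooth on $H^2$, and
\[
\Phi_\vr'(\psi)h=(S_\vr(\psi),h)_2,\qquad S_\vr(\psi):=\cH_\vr\psi-N(\psi)\in H^1 .
\]
Its critical points are the solutions of \eqref{D1}. We denote by $\mst_\mu$ the same functional with $V\equiv\mu$ and $A=0$. Let $a_0=a-|V|_\infty>0$.

\begin{Lem}\label{inv}
We have $|\cH_\vr\psi|_2\ge a_0|\psi|_2$ for $\psi\in H^1$. The operator $\cH_\vr:H^2\to H^1$ is an isomorphism, and it is bounded together with its inverse uniformly for $\vr\in(0,1]$.
\end{Lem}

\begin{proof}
The operator $\alpha\cdot(-i\nabla-A(\vr x))$ is self-adjoint on $H^1$ and anticommutes with $\beta$. Hence $|(\cH_\vr-V(\vr x))\psi|_2\ge a|\psi|_2$, which gives the inequality. Being self-adjoint, $\cH_\vr$ is then invertible in $L^2$. The bounds in $H^1$ and $H^2$ follow in turn from $H_0\psi=\cH_\vr\psi+(\alpha\cdot A(\vr x)-V(\vr x))\psi$.
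\end{proof}

\begin{Lem}\label{decay}
Let $d(x)$ be the distance from $x$ to a set of $k$ points, and let $M,\theta>0$. Suppose that $\|\psi\|_{H^2}\le M$, that $|S_\vr(\psi)|\le Me^{-\theta d}$, and that $|g(\bar\psi\psi)|\le a_0/4$ wherever $d\ge M$. Then
\[
|\psi(x)|+\|\psi\|_{H^1(B_1(x))}\le Ce^{-cd(x)},
\]
where $C,c>0$ depend only on $k,M,\theta,a_0$ and $g$.
\end{Lem}

\begin{proof}
Let $\theta'=\min\{\theta/2,a_0/4\}$ and $\rho=\theta'\min\{d,n\}$. Since
\[
\cH_\vr(e^\rho\psi)=e^\rho\big(S_\vr(\psi)+N(\psi)-i(\alpha\cdot\nabla\rho)\psi\big),
\]
Lemma \ref{inv} gives $a_0|e^\rho\psi|_2\le\frac{a_0}2|e^\rho\psi|_2+C$. Letting $n\to\infty$ we get $|e^{\theta'd}\psi|_2\le C$. Now interpolate between $L^2$ and $H^2$ on $B_1(x)$.
\end{proof}

The operators $T_y$ are isometries of $L^2$. They and their inverses are uniformly bounded on each $H^\nu$. A direct computation gives
\begin{equation}\label{conj}
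T_y^{-1}S_\vr(T_y\psi)=(H_0+V(y))\psi-N(\psi)+R_{\vr,y}\psi ,
\end{equation}
where
\[
R_{\vr,y}(x)=V(y+\vr x)-V(y)-\alpha\cdot\big(A(y+\vr x)-A(y)\big).
\]

Finally we recall the time reversal (Kramers) symmetry. For $\eta\in\C^2$ let $J\eta=i\sigma_2\eta^c$, where $\eta^c$ is the complex conjugate. The antilinear map $J$ commutes with each $i\sigma_l$, and $J^2=-1$, $\eta^*J\eta=0$. The maps $z_1+z_2J$ with $z_1,z_2\in\C$ and $|z_1|^2+|z_2|^2=1$ therefore form a group of real isometries of $\C^2$. It is isomorphic to $SU(2)$ and acts simply transitively on $S^3$. Let it act on $\C^4=\C^2\times\C^2$ by acting on both factors. This action commutes with $H_0$ and $N$, hence with $S_\vr$ if $A=0$, and $z_1+z_2J$ sends $U_\eta$ to $U_{z_1\eta+z_2J\eta}$. In particular, the nondegeneracy of $U_\eta$ does not depend on $\eta$.

\section{Some auxiliary results}\label{S3}

\subsection{The limit equation}

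Write $\mu=\lm-a$, and put
\[
\omega=a-\lm,\qquad m=2a-\lm,\qquad\text{so that }m-\lm=2\omega .
\]
Let $\hat g(s)=g(s)/s$, which is analytic near $[0,\infty)$, and let $g_\lm(s)=s\,\hat g(\lm s)$. Thus $g_\lm(s)=g(\lm s)/\lm$ for $\lm\ne0$, and $g_0(s)=g'(0)s$. For $\lm>0$ substitute
\[
U(x)=\big(\sqrt\lm\,\varphi(\sqrt\lm x),\ \lm\,\chi(\sqrt\lm x)\big),\qquad \phi=(\varphi,\chi),\qquad s=|\varphi|^2-\lm|\chi|^2 .
\]
Then \eqref{limit} is equivalent to
\begin{equation}\label{G}
\cG(\lm,\phi):=\begin{pmatrix}-i\sigma\cdot\nabla\chi+\varphi-g_\lm(s)\varphi\\ -i\sigma\cdot\nabla\varphi-m\chi+\lm g_\lm(s)\chi\end{pmatrix}=0 .
\end{equation}
This equation also makes sense at $\lm=0$. For $\lm<2a$ its linear part $-i\alpha\cdot\nabla+\diag(1,-m)$ is an isomorphism $H^{\nu+1}\to H^\nu$, with inverse
\[
\big(-i\alpha\cdot\nabla+\diag(m,-1)\big)(-\Delta+m)^{-1}.
\]
The remaining part of $\pa_\phi\cG(\lm,\phi)$ is multiplication by coefficients in $H^2$, which is compact from $H^2$ to $H^1$. So $\pa_\phi\cG:H^2\to H^1$ is Fredholm of index zero.

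Let $e_1=(1,0)\in\C^2$, and let $X^\nu$ be the closed subspace of $H^\nu$ formed by the functions
\[
\phi=\big(p(r)e_1,\ iq(r)(\sigma\cdot\hat x)e_1\big),\qquad p,q\text{ real}.
\]
The linear part and its inverse preserve this form. Thus $\cG(\lm,\cdot)$ maps $X^2$ to $X^1$, and its derivative is Fredholm of index zero between these spaces as well. On $X^2$, equation \eqref{G} reads
\begin{equation}\label{ode}
q'+\frac2rq=(g_\lm(s)-1)p,\qquad p'=(\lm g_\lm(s)-m)q,\qquad s=p^2-\lm q^2,
\end{equation}
with $q(0)=0$. The first equation can be written as
\begin{equation}\label{int}
q(r)=r^{-2}\int_0^rt^2(g_\lm(s)-1)p\,dt .
\end{equation}
By the contraction principle, a solution that is continuous at the origin is determined by $p(0)$ and depends smoothly on $(\lm,p(0))$ on compact intervals. The same uniqueness holds for the linearized system. For a nonzero solution, $p$ and $q$ have no common zero.

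For $\lm\in[0,\lm_*)$ there is a unique $s_\lm>0$ with $g_\lm(s_\lm)=1$, and $(p,q)=(\sqrt{s_\lm},0)$ is a constant solution of \eqref{ode}. Define
\[
\msn=\big\{(\lm,\phi)\in[0,\lm_*)\times X^2:\ \cG(\lm,\phi)=0,\ \ p,q>0\text{ on }(0,\infty)\big\},
\]
and let $\msn_\lm$ be the fiber of $\msn$ over $\lm$. For $\lm>0$ the elements of $\msn_\lm$ correspond to the waves at the level $\lm-a$.

\subsubsection{A priori estimates}

\begin{Lem}\label{sign}
Let $\lm\in[0,\lm_*)$ and let $\phi\in X^2\setminus\{0\}$ solve \eqref{G}.
\begin{itemize}
\item[$(1)$] If $0<\delta\le2\omega$, $R>0$ and $g_\lm(s)\le1-\delta$ on $[R,\infty)$, then for $r\ge R$
\[
0<\delta\int_r^\infty t^2(p^2+q^2)\,dt\le r^2p(r)q(r)\le R^2p(R)q(R)\,e^{-2\delta(r-R)} .
\]
\item[$(2)$] If $p,q\ge0$, then $p,q,s>0$ on $(0,\infty)$ and $p(0)^2>s_\lm$.
\item[$(3)$] $\msn$ is open in the set of solutions of \eqref{G} in $[0,\lm_*)\times X^2$.
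\end{itemize}
\end{Lem}

\begin{proof}
(1) On $[R,\infty)$ we have $\lm g_\lm(s)-m\le-2\omega$, so
\[
(r^2pq)'=r^2\big[(g_\lm(s)-1)p^2+(\lm g_\lm(s)-m)q^2\big]\le-\delta r^2(p^2+q^2)\le-2\delta r^2pq .
\]
Thus $r^2pq$ decreases. It is integrable, so it tends to zero, and (1) follows.

(2) We have $p(0)>0$ because $\phi\ne0$. The function $d=p-\sqrt\lm\,q$ satisfies
\[
d'+\sqrt\lm\,(g_\lm(s)-1)d=2\Big(\frac{\sqrt\lm}r-\omega\Big)q .
\]
Hence $d>0$ on $[0,\sqrt\lm/\omega]$, and if $d(r_1)\le0$ for some $r_1$, then $d\le0$ on $[r_1,\infty)$. In that case $q>0$ on $[r_1,\infty)$, and $t=p/q$ takes values in $[0,\sqrt\lm]$ there. Since $s\to0$ at infinity,
\[
t'=\lm g_\lm(s)-m+(1-g_\lm(s))t^2+\frac2rt\le-2\omega+o(1)\qquad\text{as }r\to\infty,
\]
which is impossible. So $d>0$ everywhere, and therefore $p,s>0$.

If $q(r_1)=0$ with $r_1>0$, then $q'(r_1)=0$, so $p(r_1)^2=s_\lm$. By uniqueness $(p,q)$ is then the constant solution, which is not in $L^2$. For the same reason $p(0)^2\ne s_\lm$. Since $q\ge0$, \eqref{int} forces $p(0)^2>s_\lm$.

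(3) Given an element of $\msn$, choose $0<r_1<R$ so that $g_\lm(s)>1$ on $[0,r_1]$ and $g_\lm(s)\le1/4$ on $[R,\infty)$. Nearby solutions are uniformly close to it. They are therefore positive on $[r_1,R]$, on $(0,r_1]$ by \eqref{int}, and on $[R,\infty)$ by (1).
\end{proof}

\begin{Rem}\label{range}
A wave at the level $\mu$ satisfies $(v^2-u^2)'=4u(u/r+\mu v)$. For $\mu\ge0$ this contradicts decay at infinity. If $b\le\lm<a$, the proof of (2) still gives $s>0$, so $g_\lm(s)<1$ and \eqref{int} gives $q<0$. Hence there are no waves at levels in $(-a,a)\setminus I$.
\end{Rem}

The next lemma takes the place of a growth condition.

\begin{Lem}\label{compact}
For every $\lm_1<\lm_*$ the set $\msn\cap\{\lm\le\lm_1\}$ is compact in $\R\times X^2$.
\end{Lem}

\begin{proof}
Let $(\lm_n,\phi_n)\in\msn$ with $\lm_n\to\bar\lm\le\lm_1$. We pass to subsequences freely, and we omit the index $n$ in Steps 1 and 2. Constants do not depend on $n$.

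{\it Step 1.} A Riccati inequality.

Let $\xi=q/p$. By Lemma \ref{sign}, $1-\lm\xi^2=s/p^2>0$. From \eqref{ode},
\begin{equation}\label{ric}
\xi'+\frac2r\xi=g_\lm(s)(1-\lm\xi^2)-1+m\xi^2,\qquad p'\ge-m\xi p .
\end{equation}
Put $\kappa=\sqrt m$, $z=\kappa+1/r-m\xi$ and $f=re^{\kappa r}p$. Then \eqref{ric} becomes
\begin{equation}\label{z}
z'=2\kappa z-z^2-m\,g_\lm(s)(1-\lm\xi^2),\qquad f'\ge zf .
\end{equation}
If $z$ were negative somewhere, we would have $z'\le-z^2$ from there on, and $z$ would reach $-\infty$ at a finite radius. Hence
\begin{equation}\label{zb}
0\le z\le\kappa+\frac1r,\qquad m\xi\le\kappa+\frac1r,\qquad f\text{ is nondecreasing}.
\end{equation}

{\it Step 2.} The functions $p_n$ are uniformly bounded.

{\it Case 1.} $\bar\lm>0$. Now $\xi<\lm^{-1/2}\le C$, so $p'\ge-Cp$. Suppose $p_n(r_n)\to\infty$. Then $p_n\to\infty$ uniformly on $[r_n,r_n+L]$ for every fixed $L$. Since $\bar\lm<b$, there are $\theta>1$ and $s^*>0$ such that $g_\lm(s^*)\ge\theta$ for large $n$. Treating $s\ge s^*$ and $s<s^*$ separately, we get
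\[
g_\lm(s)(1-\lm\xi^2)\ge\theta(1-\lm\xi^2)-\theta s^*/p^2 .
\]
So on $[r_n,r_n+L]$, for large $n$,
\[
r^{-2}(r^2\xi)'\ge(\theta-1)(1-\lm\xi^2)+2\omega\xi^2-o(1)\ge c,
\]
where $c>0$ does not depend on $L$. Integration gives $\xi(r_n+L)\ge cL/3$. For large $L$ this contradicts $\xi\le C$.

{\it Case 2.} $\bar\lm=0$. We use a quantitative form of the classical fact that $-\Delta p\ge p^3$ has no positive solution outside a ball of $\R^3$. Let $r_0=2\sqrt\lm/a$, and read $1/\lm$ as $\infty$ if $\lm=0$. For large $n$ and $r>r_0$, \eqref{zb} gives $\lm\xi^2\le1/2$, so that $s\ge p^2/2$. Since $g(t)\ge c\min\{t,1\}$ for $t\ge0$,
\[
g_\lm(s)(1-\lm\xi^2)\ge c\min\{p^2,1/\lm\}\qquad\text{for }r>r_0 .
\]
We integrate $(e^{-2\kappa r}z)'$ over $[r,2r]$, using \eqref{z}, $z\ge0$ and the monotonicity of $f$. This yields
\[
rz(r)\ge c\min\{f(r)^2,\ r^2/\lm\}\qquad\text{for }r_0<r\le1 .
\]
At $r=1$ the left side is bounded and $1/\lm\to\infty$. Hence $f\le f(1)\le C$ on $(0,1]$. As $r^2/\lm\ge4/a^2$ for $r>r_0$, it follows that $rz\ge cf^2$, and so $rf'\ge cf^3$, on $(r_0,1]$. Integrating $(f^{-2})'$ from $r$ to $1$ gives
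\begin{equation}\label{log}
rp(r)\le C|\log r|^{-1/2}\qquad\text{for }r_0<r<1 .
\end{equation}

Let $M=p(0)$. If $\lm>0$, the inequality $p'\ge-m\lm^{-1/2}p$ gives $M\le e^4p(r_0)$. So $\lm M^2\to0$ by \eqref{log}. As long as $p\le2M$ we have $\lm g_\lm(s)\le g(4\lm M^2)<m$, and thus $p'\le0$. Therefore $\max p=M$ and $g_\lm(s)\le CM^2$. By \eqref{int} and \eqref{ode},
\[
q(r)\le CM^3r,\qquad p(r)\ge M-CM^3r^2 .
\]
Suppose $M\to\infty$, and take $r=\delta/M$ with $\delta>0$ small and fixed. Then $r>r_0$ for large $n$, $r\to0$ and $rp(r)\ge\delta/2$. This contradicts \eqref{log}.

{\it Step 3.} There are $R,\delta>0$ such that $g_{\lm_n}(s_n)\le1-\delta$ on $[R,\infty)$ for large $n$.

By Step 2 and \eqref{int} we have $q_n\le Cr$. With \eqref{zb}, this shows that the $q_n$ are uniformly bounded too. So $(p_n,q_n)$ converges locally uniformly on $[0,\infty)$ to a bounded solution $(p,q)$ of \eqref{ode} with $\lm=\bar\lm$. It satisfies $p,q,s\ge0$ and $p(0)^2\ge\bar s:=s_{\bar\lm}$.

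This limit is not the constant solution. Otherwise the nonnegative functions $q_n/(p_n(0)-\sqrt{s_{\lm_n}})$ would converge to the component $\dot q$ of the solution of the linearized system
\[
\dot q'+\frac2r\dot q=2\bar s\,g'(\bar\lm\bar s)\,\dot p,\qquad \dot p'=-2\omega\dot q,\qquad \dot p(0)=1,\quad \dot q(0)=0 .
\]
Here $\dot p=\sin(\rho r)/(\rho r)$ for some $\rho>0$, so $\dot q$ changes sign, a contradiction.

Choose $R_0>0$ with $R_0\ge2\sqrt{\lm_1}/(a-\lm_1)$. Since $\sqrt\lm\,q\le p$, each $(p_n,q_n)$ and the limit satisfy
\begin{equation}\label{mono}
s'=4q\Big(\frac{\lm q}r-\omega p\Big)\le-2\omega pq\qquad\text{on }[R_0,\infty).
\end{equation}
We claim that the limit has $s(R)<\bar s$ for some $R\ge R_0$. Suppose instead that $s\ge\bar s$ on $[R_0,\infty)$. Then $p\ge\sqrt{\bar s}$ there. Also $q>0$ there, because a zero of $q$ would be a double zero and would give the constant solution. So $s$ decreases strictly, and $s>\bar s$. Since $s$ is bounded and $g'>0$, the function $Y=q/(s-\bar s)$ satisfies
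\[
Y'=\frac{g_{\bar\lm}(s)-g_{\bar\lm}(\bar s)}{s-\bar s}\,p-\frac2rY-\frac{qs'}{(s-\bar s)^2}\ge c-\frac2rY+cY^2 .
\]
For large $r$ the right side is at least $\frac c2(1+Y^2)$. So $Y$ blows up at a finite radius, which is absurd. This proves the claim. Step 3 follows, because $s_n(R)\to s(R)$ and $s_n$ decreases on $[R,\infty)$ by \eqref{mono}.

{\it Step 4.} Conclusion.

By Step 3 and Lemma \ref{sign} (1), the $L^2$ tails of $\phi_n$ are uniformly small. Hence $\phi_n$ converges in $L^2$. The sequence is bounded in $L^\infty$, so \eqref{G} and the analogue of \eqref{moser} bound it in every $H^\nu$. It therefore converges in $X^2$. The limit is nonzero, and it lies in $\msn_{\bar\lm}$ by Lemma \ref{sign} (2).
\end{proof}

\subsubsection{Nondegeneracy}

At each point of $\msn$, the kernel of $\pa_\phi\cG:H^2\to H^1$ contains the six dimensional space given by \eqref{six}. We call the point nondegenerate if the kernel has dimension six. For $\lm>0$ this agrees with the nondegeneracy of the wave. The upper components of the six functions are $p'\hat x_le_1$ and $p\,i\sigma_le_1$. No nontrivial real combination of these is a real radial multiple of $e_1$. Hence
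\begin{equation}\label{radinv}
\pa_\phi\cG:X^2\to X^1\ \text{ is invertible at nondegenerate points of }\msn .
\end{equation}
The dimension of the kernel is upper semicontinuous, so the nondegenerate points form an open subset of $\msn$.

\begin{Lem}\label{edge}
For all small $\lm\ge0$, the set $\msn_\lm$ consists of one point, and this point is nondegenerate.
\end{Lem}

\begin{proof}
We use the following results of Coffman, Weinstein and Kwong \cite{Co,We,Kw}. The equation $-\Delta Q+Q=Q^3$ has a unique positive radial solution in $H^1(\R^3)$, and $Q'<0$ on $(0,\infty)$. The kernel of $L_+=-\Delta+1-3Q^2$ is spanned by the $\pa_lQ$, and the kernel of $L_-=-\Delta+1-Q^2$ is spanned by $Q$.

At $\lm=0$, equation \eqref{G} says that
\[
\chi=-\frac i{2a}\sigma\cdot\nabla\varphi,\qquad -\frac1{2a}\Delta\varphi+\varphi=g'(0)|\varphi|^2\varphi .
\]
So $\msn_0$ consists of one point, for which $p$ is a rescaled copy of $Q$ and $q=-p'/2a$. Eliminate $\chi$ from the linearized equation and rescale. We obtain $L_+$ acting on the real part of the first component of $\varphi$, and $L_-$ acting on the other three real components. The kernel thus has dimension $3+3=6$. For small $\lm>0$ the assertion follows from \eqref{radinv}, the implicit function theorem, Lemma \ref{sign} (3) and Lemma \ref{compact}.
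\end{proof}

Let $\ev:X^2\to\R$ be the continuous functional $\ev\phi=p(0)$.

\begin{Lem}\label{local}
Let $(\lm_0,\phi_0)\in\msn$ with $\lm_0>0$. Near $(\lm,t)=(\lm_0,0)$ there are real analytic maps $\phi(\lm,t)\in X^2$ and $F(\lm,t),D(\lm,t)\in\R$ such that:
\begin{itemize}
\item[$(1)$] $\phi(\lm_0,0)=\phi_0$ and $\ev\phi(\lm,t)=\ev\phi_0+t$;
\item[$(2)$] the points of $\msn$ near $(\lm_0,\phi_0)$ are exactly the points $(\lm,\phi(\lm,t))$ with $F(\lm,t)=0$;
\item[$(3)$] such a point is nondegenerate if and only if $D(\lm,t)\ne0$.
\end{itemize}
\end{Lem}

\begin{proof}
First, $\cG:\R\times H^2\to H^1$ is real analytic near $(\lm_0,\phi_0)$. Indeed, $(\lm,\phi)\mapsto\lm s$ is a polynomial map into the Banach algebra $\C\oplus H^2(\R^3,\C)$. The spectrum of an element of this algebra is the closure of its range. At $(\lm_0,\phi_0)$ this is a compact subset of $[0,\infty)$, by Lemma \ref{sign} (2). So $\hat g(\lm s)$ is given nearby by a Cauchy integral, and it depends analytically on $(\lm,\phi)$.

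Let $L=\pa_\phi\cG(\lm_0,\phi_0)$. By uniqueness for the linearized system, $L$ is injective on $\ker\ev$. As $L:X^2\to X^1$ has index zero, $L(\ker\ev)$ has codimension one in $X^1$. Let $e$ span a complement. Then $(\dot\phi,c)\mapsto(L\dot\phi-ce,\ev\dot\phi)$ is an isomorphism from $X^2\times\R$ to $X^1\times\R$. By the analytic implicit function theorem, the system
\[
\cG(\lm,\phi)=Fe,\qquad \ev\phi=\ev\phi_0+t
\]
has a locally unique solution $(\phi,F)$, which is analytic in $(\lm,t)$. Together with Lemma \ref{sign} (3), this gives (1) and (2).

Now consider $L(\lm,t)=\pa_\phi\cG(\lm,\phi(\lm,t))$ on the full space $H^2$. Let $\ell\ge6$ be the dimension of the kernel of $L$ in $H^2$. Write $H^2=\ker L\oplus Y_2$ and $H^1=Y_1\oplus\operatorname{ran}L$, where $\dim Y_1=\ell$. The block of $L(\lm,t)$ from $Y_2$ to $\operatorname{ran}L$ is invertible near $(\lm_0,0)$. Its Schur complement is an analytic $\ell\times\ell$ matrix whose kernel has the same dimension as that of $L(\lm,t)$. Let $D$ be the sum of the squares of its minors of order $\ell-6$, with $D=1$ if $\ell=6$. Then $D\ne0$ exactly when $\dim\ker L(\lm,t)\le6$, which proves (3).
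\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\lm_0\in(0,\lm_*)$.

{\it Step 1.} The set $\msn_{\lm_0}$ is finite.

It is compact, and so is the set $\msn'$ of its accumulation points. At a point of $\msn'$, the analytic function $F(\lm_0,\cdot)$ of Lemma \ref{local} has a nonisolated zero at $0$, so it vanishes identically. Hence $\ev(\msn')$ is both open and compact in $\R$, and $\msn'$ is empty.

{\it Step 2.} Let $\iota(\lm)$ be the number of nondegenerate points of $\msn_\lm$. Then $\iota$ has constant parity on a punctured neighborhood of $\lm_0$.

By Lemma \ref{compact}, for $\lm$ near $\lm_0$ every point of $\msn_\lm$ is close to one of the finitely many points of $\msn_{\lm_0}$. It suffices to count near one of them. By Step 1, $F(\lm_0,\cdot)\not\equiv0$. By the Weierstrass preparation theorem, $F$ is a nonvanishing factor times a product of powers of distinct irreducible Weierstrass polynomials in $t$. Their coefficients are real analytic germs in $\lm$. Let $P$ be the product of those polynomials that do not divide $D$ in the ring of real analytic germs, each taken once. If there are none, all nearby solutions are degenerate and the local count is zero.

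Otherwise let $D_0$ be the remainder in the Weierstrass division of $D$ by $P$. The polynomial $P$ has no common factor with $D_0$ or with $\pa_tP$. The two corresponding resultants are therefore analytic functions of $\lm$ that do not vanish identically. Hence, for $\lm\ne\lm_0$ close to $\lm_0$, the polynomial $P(\lm,\cdot)$ has $\deg P$ distinct complex roots. They are all close to $0$, and none is a zero of $D(\lm,\cdot)$. Every other zero of $F(\lm,\cdot)$ near $0$ is a zero of a factor of $D$.

By Lemma \ref{local}, the nearby nondegenerate points of $\msn_\lm$ thus correspond to the real roots of $P(\lm,\cdot)$. Nonreal roots come in conjugate pairs. So the local count is congruent to $\deg P$ modulo $2$, on both sides of $\lm_0$.

{\it Step 3.} Conclusion.

Assign to each $\lm_0\in(0,\lm_*)$ the parity found in Step 2. This function is locally constant, hence constant. By Lemma \ref{edge}, $\iota=1$ near $0$, so the parity is odd. It follows that the set where $\iota$ is even has no accumulation point in $[0,\lm_*)$. We take $\cE=\{\lm-a:\ \iota(\lm)\text{ is even}\}$.
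\end{proof}

\subsection{Functional reduction}

Let $K_1,\dots,K_k$ be disjoint compact sets with $V=\mu_j$ on $K_j$, and let $U^j$ be a nondegenerate wave at the level $\mu_j$. By \eqref{radinv} and Lemma \ref{sign} (3), $U^j$ extends to a smooth family of nondegenerate waves $U^{j,\mu}$, for $\mu$ in a compact interval $I_j$ with $\mu_j$ in its interior. Since $U=(H_0+\mu)^{-1}N(U)$, the family is smooth with values in every $H^\nu$. It decays exponentially, uniformly in $\mu$, by Lemma \ref{decay} applied with constant potentials. By interpolation on the sets $B_1(x)\times I_j$, all its derivatives in $(x,\mu)$ decay exponentially as well.

Choose bounded open neighborhoods $\Omega_j$ of $K_j$ with disjoint closures and $V(\overline\Omega_j)\subset I_j$. Let $\msm=\prod_j(\Omega_j\times S^3)$. For $\zeta=(y_j,\eta_j)_j\in\msm$ put
\[
W_j=T_{y_j}U^{j,V(y_j)}_{\eta_j},\qquad W_\zeta=\sum_jW_j,\qquad d(x)=\min_j|x-y_j/\vr| .
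\]
Let $Z_{j1},\dots,Z_{j6}$ be the images under $T_{y_j}$ of the six functions \eqref{six} associated with $U^{j,V(y_j)}_{\eta_j}$, the three translations coming first. By \eqref{conj} and exponential decay,
\begin{equation}\label{err}
\|S_\vr(W_\zeta)\|_{H^1}\le C\vr .
\end{equation}

Define vector fields on $\msm$ as follows. For $l=1,2,3$ let $\pa_{jl}=-\vr\,\pa/\pa y_{j,l}$, and let $\pa_{j,l+3}$ be the derivative in $\eta_j$ along $i\sigma_l\eta_j$. These fields form a frame. All iterated derivatives of $W_\zeta$ and $Z_{jl}$ along them are bounded in $H^2$, uniformly in $\vr$. For $l=1,2,3$ we have
\[
\pa_{jl}W_\zeta=Z_{jl}+A_l(y_j)\,iW_j+O(\vr),\qquad \pa_{j,l+3}W_\zeta=Z_{j,l+3}.
\]
Moreover $iW_j=\sum_{l=1}^3\bn_l(\eta_j)Z_{j,l+3}$, because $(\bn(\eta)\cdot\sigma)\eta=\eta$. Consequently the matrix
\begin{equation}\label{M}
\mathbb M=\big((\pa_{jl}W_\zeta,Z_{j'l'})_2\big)
\end{equation}
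is, up to $O(\vr)$, a bounded unipotent matrix times a uniformly positive Gram matrix. Its inverse is uniformly bounded for small $\vr$.

Define $\cF=\cF_{\vr,\zeta}:H^2\times\R^{6k}\to H^1\times\R^{6k}$ by
\[
\cF(h,\bc)=\Big(S_\vr(W_\zeta+h)-\sum_{j,l}c_{jl}Z_{jl},\ \big((h,Z_{jl})_2\big)_{j,l}\Big).
\]

\begin{Lem}\label{red}
There are $\delta_0,C>0$ with the following properties for small $\vr$ and all $\zeta\in\msm$. On the ball $\|h\|_{H^2}+|\bc|\le\delta_0$,
\begin{equation}\label{stab}
\|h-h'\|_{H^2}+|\bc-\bc'|\le C\|\cF(h,\bc)-\cF(h',\bc')\| .
\end{equation}
In this ball $\cF$ has exactly one zero $(h_\vr(\zeta),\bc_\vr(\zeta))$, and its norm is at most $C\vr$. It is smooth in $\zeta$, and its iterated derivatives along the $\pa_{jl}$ are bounded uniformly in $\vr$.
\end{Lem}

\begin{proof}
We claim that $\cF'(0)$ has a uniformly bounded inverse. It is a compact perturbation of $(h,\bc)\mapsto(\cH_\vr h,\bc)$, so by Lemma \ref{inv} a uniform lower bound suffices. Suppose that $\vr_n\to0$, $\zeta_n\to\zeta\in\overline{\msm}$, $\|h_n\|_{H^2}+|\bc_n|=1$ and $\cF'(0)(h_n,\bc_n)\to0$. We may assume that $\bc_n\to\bc$ and that $T_{y_{j,n}}^{-1}h_n\rightharpoonup h^j$ in $H^2$ for each $j$.

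Let $L_j$ be the linearization of \eqref{limit} at $U^{j,V(y_j)}_{\eta_j}$, and let $Z^j_l$ be the basis \eqref{six} of its kernel. Passing to the limit with the help of \eqref{conj}, we get
\[
L_jh^j=\sum_lc_{jl}Z^j_l,\qquad (h^j,Z^j_l)_2=0 .
\]
Since $L_j$ is symmetric, its range is orthogonal to its kernel. Hence $\bc=0$, and then $h^j=0$. The operator $N'(W_{\zeta_n})$ is multiplication by coefficients which, with their gradients, are $O(e^{-cd})$. So Rellich's theorem gives $N'(W_{\zeta_n})h_n\to0$ in $H^1$. Thus $\cH_{\vr_n}h_n\to0$ in $H^1$, and $h_n\to0$ in $H^2$ by Lemma \ref{inv}. This contradiction proves the claim.

The derivatives of $\cF$ in $(h,\bc)$ and along the $\pa_{jl}$ are uniformly bounded on bounded sets. The lemma now follows from \eqref{err}, the contraction principle and the implicit function theorem.
\end{proof}

Set
\[
\psi_{\vr,\zeta}=W_\zeta+h_\vr(\zeta),\qquad \Gamma_\vr(\zeta)=\Phi_\vr(\psi_{\vr,\zeta}).
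\]
We have $|\psi_{\vr,\zeta}|\le Ce^{-cd}+C\vr$ and $S_\vr(\psi_{\vr,\zeta})=\sum c_{jl}Z_{jl}$. So Lemma \ref{decay} gives
\begin{equation}\label{dec}
|\psi_{\vr,\zeta}(x)|+\|\psi_{\vr,\zeta}\|_{H^1(B_1(x))}\le Ce^{-cd(x)} .
\end{equation}
By uniqueness, $\psi_{\vr,\zeta}$ is equivariant and $\Gamma_\vr$ is invariant when all the $\eta_j$ are multiplied by the same phase. If $A=0$, the same holds for the diagonal action of $SU(2)$.

\begin{Lem}\label{corr}
Let $\msm'\subset\msm$ be compact. There is $\delta_1>0$ such that, for small $\vr$:
\begin{itemize}
\item[$(1)$] $\psi_{\vr,\zeta}$ solves \eqref{D1} if and only if $\zeta$ is a critical point of $\Gamma_\vr$;
\item[$(2)$] if $\psi$ solves \eqref{D1} and $\|\psi-W_{\zeta'}\|_{H^2}\le\delta_1$ for some $\zeta'\in\msm'$, then $\psi=\psi_{\vr,\zeta}$ for some $\zeta$ with $|y_j-y_j'|\le\vr$;
\item[$(3)$] the map $\zeta\mapsto\psi_{\vr,\zeta}$ is injective on $\msm'$.
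\end{itemize}
\end{Lem}

\begin{proof}
Differentiating the orthogonality conditions gives
\[
(\pa_{jl}h_\vr,Z_{j'l'})_2=-(h_\vr,\pa_{jl}Z_{j'l'})_2=O(\vr).
\]
Hence the vector $(\pa_{jl}\Gamma_\vr)$ equals $(\mathbb M+O(\vr))\bc_\vr$, with $\mathbb M$ as in \eqref{M}. This proves (1).

Let $\psi\in H^2$ and $\|\psi-W_{\zeta'}\|_{H^2}=\delta\le\delta_1$. Consider the map
\[
\zeta\mapsto\big((\psi-W_\zeta,Z_{jl})_2\big)_{j,l}
\]
in the variables $((y_j-y_j')/\vr,\eta_j)$. At $\zeta'$ its value is $O(\delta)$, and its derivatives along the $\pa_{jl}$ form the matrix $-\mathbb M+O(\delta)$. Its second derivatives are bounded. If $\delta_1$ is small, it therefore has exactly one zero $\zeta$ in a neighborhood of $\zeta'$ of fixed size in these variables, and this zero is at distance $O(\delta)$ from $\zeta'$. If $\psi$ solves \eqref{D1}, then $(\psi-W_\zeta,0)$ is a zero of $\cF_{\vr,\zeta}$ of norm $O(\delta)$. So (2) follows from Lemma \ref{red}.

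Finally, if $\psi_{\vr,\zeta}=\psi_{\vr,\zeta'}$, then $\|W_\zeta-W_{\zeta'}\|_{H^2}=O(\vr)$. The modulus of a wave is radial and decays, so this forces $(y_j-y_j')/\vr=o(1)$, and then $\eta_j-\eta_j'=o(1)$. The uniqueness just proved, applied to $\psi=\psi_{\vr,\zeta'}$, gives $\zeta=\zeta'$.
\end{proof}

\subsection{Expansion of the reduced functional}

For $\mu\in I_j$ let $\gamma_j(\mu)=\mst_\mu(U^{j,\mu}_\eta)$, which does not depend on $\eta$, and let $\fm_j(\mu)=\fm(U^{j,\mu})$. Since waves are critical points of $\mst_\mu$,
\begin{equation}\label{gamma}
\gamma_j'(\mu)=\fq(U^{j,\mu})>0 .
\end{equation}

\begin{Lem}\label{exp}
As $\vr\to0$,
\[
\Gamma_\vr(\zeta)=\sum_{j=1}^k\Big[\gamma_j(V(y_j))-\vr\,\fm_j(V(y_j))\,B(y_j)\cdot\bn(\eta_j)\Big]+O(\vr^2)
\]
in $C^2$ on compact subsets of $\msm$. Here derivatives are taken in the unscaled variables $y_j,\eta_j$.
\end{Lem}

\begin{proof}
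{\it Step 1.} The case $k=1$.

Drop the index $j$, and write $U=U^{V(y)}_\eta$ and $\tilde h=T_y^{-1}h_\vr$. Let $Z_l$ denote the functions \eqref{six} for $U$. By \eqref{conj},
\[
(H_0+V(y)+R_{\vr,y})(U+\tilde h)-N(U+\tilde h)-\sum_lc_lZ_l=0,\qquad (\tilde h,Z_l)_2=0 .
\]
All $y$-derivatives of $R_{\vr,y}$ are bounded in $W^{1,\infty}$, uniformly in $\vr$. So this system is smooth in $(\zeta,\tilde h,\bc)$, with uniformly bounded derivatives. Its derivative in $(\tilde h,\bc)$ has a uniformly bounded inverse, as in Lemma \ref{red}. Its value at $(\tilde h,\bc)=0$ is $(R_{\vr,y}U,0)$, which is $O(\vr)$ in $H^1\times\R^6$ together with all its $\zeta$-derivatives. By the implicit function theorem and induction on the order, $\tilde h$ is smooth in $\zeta$ and all its $\zeta$-derivatives are $O(\vr)$ in $H^2$. Since $\mst_{V(y)}'(U)=0$, Taylor's formula gives, in $C^2$,
\[
\begin{aligned}
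\Gamma_\vr&=\mst_{V(y)}(U+\tilde h)+\tfrac12\big(R_{\vr,y}(U+\tilde h),U+\tilde h\big)_2\\
&=\gamma(V(y))+\tfrac12(R_{\vr,y}U,U)_2+O(\vr^2).
\end{aligned}
\]
From \eqref{ansatz} and the product rule for the Pauli matrices,
\[
|U|^2=u^2+v^2,\qquad U^*\alpha U=2uv\ \bn(\eta)\times\hat x .
\]
Expand $R_{\vr,y}$ to first order in $\vr x$. The term containing $\nabla V(y)$ is odd in $x$ and integrates to zero. Hence, again in $C^2$,
\[
\begin{aligned}
\tfrac12(R_{\vr,y}U,U)_2&=-\vr\int_{\R^3}uv\,\big(DA(y)x\big)\cdot\big(\bn(\eta)\times\hat x\big)\,dx+O(\vr^2)\\
&=-\vr\,\fm(V(y))\,B(y)\cdot\bn(\eta)+O(\vr^2).
\end{aligned}
\]
In the last line we used that the mean of $\hat x_l\hat x_{l'}$ over the sphere is $\delta_{ll'}/3$.

{\it Step 2.} The general case.

Let $h^j$, $\bc^j$, $\psi^j$ and $\Gamma^j_\vr$ be the objects given by the reduction for the $j$-th spike alone. By \eqref{dec}, $\psi^j$ decays exponentially away from $y_j/\vr$. These centers are at mutual distance at least $c/\vr$. Also $N$ is Lipschitz on bounded subsets of $H^1\cap L^\infty$ of a unit ball. Therefore
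\[
\cF\Big(\sum_jh^j,(\bc^j)_j\Big)=O(e^{-c/\vr}).
\]
By \eqref{stab}, $\psi_{\vr,\zeta}-\sum_j\psi^j=O(e^{-c/\vr})$ in $H^2$. Using \eqref{dec} once more, we get $\Gamma_\vr-\sum_j\Gamma^j_\vr=O(e^{-c/\vr})$ uniformly on $\msm$. By Lemma \ref{red}, this difference is $O(\vr^{-3})$ in $C^3$. By interpolation it is exponentially small in $C^2$ on compact sets, and Step 1 completes the proof.
\end{proof}

\section{Proof of the main results}\label{S4}

We use three standard properties of the Conley index \cite{Con}. An isolating neighborhood remains isolating, with the same index, under a small perturbation of the vector field. The $\Z_2$-homology of the index of a product flow is the tensor product of those of the factors. If this homology is nonzero, the neighborhood contains a complete orbit, and hence a critical point when the flow is a gradient flow.

\begin{proof}[Proof of Theorem \ref{T1}]
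Let $\cE$ be the set of Theorem \ref{T3}. Since $\mu_j\in I\setminus\cE$, there is a nondegenerate wave $U^j$ at the level $\mu_j$, and the reduction of Section \ref{S3} applies.

Fix $\delta>0$. Choose an isolating neighborhood $\Lambda_j\subset\Omega_j$ for $-\nabla V$, lying within distance $\delta$ of $K_j$, whose index has nonzero homology. Let
\[
\Gamma_0(\zeta)=\sum_j\gamma_j(V(y_j)).
\]
The flow of $-\nabla\Gamma_0$ is a product flow. By \eqref{gamma}, its factor on $\Omega_j$ is a time reparametrization of the flow of $-\nabla V$. Its factors on the spheres are stationary. So $\Lambda=\prod_j(\Lambda_j\times S^3)$ is an isolating neighborhood whose index has nonzero homology. By Lemma \ref{exp}, the same is true for $-\nabla\Gamma_\vr$ when $\vr$ is small. Hence $\Gamma_\vr$ has a critical point in $\Lambda$.

Since $\delta$ is arbitrary, we can choose for all small $\vr$ a critical point $\zeta_\vr=(x^j_\vr,\eta^j_\vr)_j$ with $\dist(x^j_\vr,K_j)\to0$. By Lemma \ref{corr} (1), the function
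\[
w_\vr(x)=\psi_{\vr,\zeta_\vr}(x/\vr)
\]
solves \eqref{D}, and it lies in every $H^\nu$. Estimate \eqref{dec} gives $(ii)$. Finally $h_\vr=O(\vr)$ and $V(x^j_\vr)\to\mu_j$, which gives $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We apply the reduction with $K_j=\{x_j\}$.

{\it Step 1.} The positions.

By \eqref{gamma}, the Hessian of $\gamma_j\circ V$ at $x_j$ is $\fq(U^j)D^2V(x_j)$, which is invertible. Let $\Lambda_j\subset\Omega_j$ be sufficiently small closed balls centered at the $x_j$. By Lemma \ref{exp} and the implicit function theorem, for small $\vr$ and each $\eta\in(S^3)^k$ the equation $\pa_y\Gamma_\vr(y,\eta)=0$ has exactly one solution $y_\vr(\eta)$ in $\prod_j\Lambda_j$. It is smooth in $\eta$, and
\begin{equation}\label{y}
y_{\vr,j}(\eta)=x_j+O(\vr),\qquad \pa_\eta y_\vr=O(\vr).
\end{equation}
Put $\widehat\Gamma_\vr(\eta)=\Gamma_\vr(y_\vr(\eta),\eta)$.

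If $w$ satisfies \eqref{near}, then $w(\vr\,\cdot)$ is within $C\delta$ of some $W_{\zeta'}$ with $|y'_j-x_j|<\delta$. So for small $\delta$, Lemma \ref{corr} shows that every $w\in\mss_{\vr,\delta}$ comes from a unique critical point of $\widehat\Gamma_\vr$. Conversely, by \eqref{y} and Lemma \ref{red}, each critical point $\eta$ gives a solution for which the left side of \eqref{near}, with $y=y_\vr(\eta)$, is $O(\vr)$. Thus $\mss_{\vr,\delta}$ is in bijection with the critical set of $\widehat\Gamma_\vr$. The bijection respects phase factors, and it respects the action of $SU(2)$ if $A=0$.

{\it Step 2.} Proof of $(ii)$.

If $A=0$, then $\widehat\Gamma_\vr$ descends to $(S^3)^k/SU(2)\cong(S^3)^{k-1}$. This manifold has Lusternik--Schnirelmann category $k$, so there are at least $k$ critical orbits. For $k=1$ the quotient is a point, and there is exactly one.

{\it Step 3.} Proof of $(i)$.

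We have $d\widehat\Gamma_\vr(\eta)=\pa_\eta\Gamma_\vr(y_\vr(\eta),\eta)$. So Lemma \ref{exp} and \eqref{y} give, in $C^1$,
\[
\vr^{-1}d\widehat\Gamma_\vr=-d\Xi+O(\vr),\qquad \Xi(\eta):=\sum_j\fm(U^j)\,B(x_j)\cdot\bn(\eta_j).
\]
The map $\bn:S^3\to S^2$ is the Hopf fibration, and $\fm(U^j)B(x_j)\ne0$. Hence the critical set of $\Xi$ consists of the $2^k$ tori
\[
\mathbb T_\tau=\big\{\eta:\ \bn(\eta_j)=\tau_jB(x_j)/|B(x_j)|\ \text{ for all }j\big\},\qquad \tau\in\{\pm1\}^k,
\]
and each is nondegenerate in the normal directions. Every critical point of $\widehat\Gamma_\vr$ therefore lies within $O(\vr)$ of one of these tori. This defines the classes and gives the formula for the spins.

Near $\mathbb T_\tau$ we trivialize the fibrations and use coordinates $(\bn,\theta)$, where $\theta\in(S^1)^k$ collects the phases. For each $\theta$, the equation $\pa_\bn\widehat\Gamma_\vr=0$ has exactly one solution $\bn_\vr(\theta)$ near $\mathbb T_\tau$, and it is smooth in $\theta$. The critical points of class $\tau$ are thus those of $\theta\mapsto\widehat\Gamma_\vr(\bn_\vr(\theta),\theta)$. This function is invariant under a common phase, so it descends to $(S^1)^{k-1}$. There it has at least $k$ critical points, and exactly one if $k=1$.

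It remains to locate the spikes. By \eqref{y} we have $\nabla V(y_j)=O(\vr)$. Using Lemma \ref{exp} and the formula for the spins, the equation $\pa_{y_j}\Gamma_\vr=0$ becomes
\[
\fq(U^j)\,D^2V(x_j)(y_j-x_j)=\vr\tau_j\,\fm(U^j)\,\nabla|B|(x_j)+O(\vr^2).
\]
This is the asserted expansion of $y_j$.
\end{proof}

\end{document}
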